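\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\step}[1]{\medskip\begin{center}{\it #1}\end{center}\smallskip}

\begin{document}

\title[Deficient conormal singularities]{Deficient conormal singularities, canonical modifications and generalized smoothability}
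\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for the isolated singularities whose Jacobian module has local volume zero, the {\it deficient conormal} (dc) singularities of Rangachev. The canonical modification of a normal isolated dc singularity is small and terminal, and it is the total space of a flat deformation of a klt variety. For a $\Q$-Gorenstein dc singularity of dimension $d$ and conormal defect $\delta$ we obtain the sharp bound $(d+\delta+1)/2$ from below for the minimal log discrepancy. We find all possible values of the defect and describe the singularities of maximal defect, which include all normal isolated dc singularities of dimension $4$. It follows that generalized smoothability is the same as smoothability for normal isolated singularities of dimension $2$ or $3$, and for Gorenstein ones of dimension at most $5$. The proofs use Hodge theory on cyclic covers and the contact topology of links.
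\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Numerical invariants of an isolated singularity are usually computed by deforming it to something whose invariants vanish. For a complete intersection one deforms to a manifold. Many singularities cannot be smoothed, and then one has to decide which singular varieties should be allowed to take the place of manifolds.

Rangachev \cite{Ran} gave an answer suited to Whitney--Thom equisingularity. He controls equisingularity by the local volume of the Jacobian module, and he shows that this volume vanishes exactly at the points with no polar curve. He calls such points {\it deficient conormal} (dc), and he regards deformability to dc singularities as a {\it generalized smoothability}. With two exceptions, determinantal and Pfaffian singularities are smoothable in this sense. The question of what the dc singularities are remains open in \cite{Ran}. Apart from examples, it is recorded there that an isolated dc complete intersection is smooth, and it is announced that a normal germ whose conormal fiber has the least possible dimension is smooth, which covers normal dc surfaces. In this paper we prove a structure theorem for normal isolated dc singularities of every dimension.

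We need some notation. Let $(X,0)\subset(\C^N,0)$ be a reduced equidimensional germ of dimension $d\geq 2$ that is smooth away from $0$. Let $c\colon C(X)\to X$ be its conormal space. Define the {\it conormal defect} of $X$ by
$$\delta:=\codim\bigl(c^{-1}0,\,C(X)\bigr)-1 .$$
Thus $X$ is dc if and only if $\delta\geq1$, and $\delta=d-1$ if $X$ is smooth. For normal $X$ write $\omega_X^{[j]}$ for the reflexive powers of the canonical sheaf. The {\it canonical modification} $\pi\colon X'\to X$ is the relative canonical model of a resolution of $X$. A modification is {\it small} if it contracts no divisor.

What should one expect? Suppose $X$ is the affine cone over a projective manifold $V$ of dimension $d-1$. Then $c^{-1}0$ is the dual variety of $V$, and $\delta$ is the classical dual defect. Suppose that $V$ is not linear and that $\delta\geq1$. By Landman's theorem $d-\delta$ is odd. By Ein \cite{Ein}, $V$ is covered by lines of anticanonical degree $(d+\delta+1)/2$, and $\delta=d-3$ only for scrolls over curves. Beltrametti, Fania and Sommese \cite{BFS} show that these lines span an extremal ray (see \cite{Tev} for an account of the subject). All of this rests on the linear spaces along which a hyperplane touches $V$. A general singularity contains no such spaces, and its tangent cone may be reducible or nonreduced. We show that the birational conclusions survive, although the parity does not.

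Our first main result is Thm.\ \ref{structure}. Let $X$ be normal and dc. Then every pluricanonical form on $X-\{0\}$ is holomorphic on a resolution $\mu\colon\widetilde X\to X$:
$$\mu_*\omega_{\widetilde X}^{\otimes j}=\omega_X^{[j]}\quad\text{for all } j\geq1 .$$
So the vanishing of the local volume of the Jacobian module forces the vanishing of the local plurigenera, and with them of Fulger's volume of the singularity \cite{Ful}. Moreover, $X'\to X$ is small, $X'$ is terminal, and $X'$ is the total space of a flat deformation over $(\C^{\delta+1},0)$ of a klt variety of dimension $d-\delta-1$.

The modification $\pi$ is trivial precisely when $X$ is $\Q$-Gorenstein. Our second main result, Thm.\ \ref{mld}, deals with this case. It bounds the minimal log discrepancy:
$$\mld_0(X)\ \geq\ \frac{d+\delta+1}{2}.$$
Equality holds for the cones over nonlinear dual defective manifolds of Picard number one.

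Which defects occur? Let $X$ be singular, normal and dc. We show that
$$\delta\leq d-3,\qquad\text{and}\qquad \delta\leq d-5\ \text{ if $X$ is $\Q$-Gorenstein.}$$
Both bounds are attained, and every pair with $1\leq\delta\leq d-3$ occurs. In particular, Landman's parity theorem has no local analogue. The singularities with $\delta=d-3$ are obtained by contracting a curve $E$ in a $(d-2)$-parameter deformation of a smooth surface $S$. The pair $(S,E)$ occurs if and only if
$$K_S\cdot D-D^2\geq 2(d-2)$$
for every nonzero effective cycle $D$ supported on $E$ (Thm.\ \ref{maximal}). This describes all normal isolated dc singularities of dimension $4$.

It follows that generalized smoothability gives nothing new for normal isolated singularities of dimension $2$ or $3$, or for Gorenstein ones of dimension at most $5$. We do not classify dc singularities of defect less than $d-3$, and we do not treat nonisolated singularities.

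Our starting point is that $X$ is dc if and only if it is the total space of a two-parameter family in which only the central fiber can be singular. So dc singularities are the failures of {\it purity of the discriminant}. Purity for families of curves with smooth total space goes back to Dolgachev \cite{Dol} and Ramanujam \cite{Ram}; see \cite{Kal} for related results. We obtain purity for $\Q$-Gorenstein smoothings of isolated singularities of dimension at most $3$. It fails in dimension $4$.

The proof of Thm.\ \ref{structure} uses the Higgs sheaf that Viehweg and Zuo \cite{VZ} attach to a cyclic cover. Popa and Schnell \cite{PS} used a version of it to show that one-forms on varieties of general type have zeros, and Thm.\ \ref{structure} can be seen as a local counterpart of their theorem. Norms of iterated Kodaira--Spencer classes were used to prove hyperbolicity by To and Yeung \cite{TY} and by Deng \cite{Den}. Here they give a plurisubharmonic function on the punctured base, which extends across the puncture. The proof of Thm.\ \ref{mld} relies on McLean's description of minimal discrepancies by Reeb orbits \cite{McL} and on Cieliebak's splitting theorem \cite{Cie}. What we add is that the restriction of the family to any arc in the base has a subcritically fillable link.

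The paper is organized as follows. In Sct.\ \ref{defect} we express the defect in terms of maps with an isolated critical point. In Sct.\ \ref{integrals} we bound the fiber integrals of a relative pluricanonical form near a puncture of the base. In Sct.\ \ref{canonical} we prove the structure theorem, and in Sct.\ \ref{discrepancies} the bound on discrepancies. In Sct.\ \ref{classification} we describe the singularities of maximal defect, give the applications to smoothability and purity, and finish with examples.

\section{The conormal defect and punctured submersions}\label{defect}

In this section we characterize the defect without reference to tangent hyperplanes. Let $(X,0)\subset(\C^N,0)$ be as in the introduction, with $N>d$. The conormal space $C(X)\subset X\times\check\PP^{N-1}$ has pure dimension $N-1$, so $\dim c^{-1}0=N-2-\delta$. We have $0\leq\delta\leq d-1$.

The defect does not depend on the embedding (cf.\ \cite[Sct.\ 8]{Ran}). Indeed, suppose $\C^N$ is embedded as a submanifold of $\C^{N'}$. Then the conormal cone of $X$ in $\C^{N'}$ is the preimage of its conormal cone in $\C^N$ under a surjection of vector bundles, so $\delta$ is unchanged. Two arbitrary embeddings are compared by means of their product.

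\begin{definition}
A holomorphic germ $f\colon(X,0)\to(\C^k,0)$ is a {\it punctured submersion} if it is a submersion on $X-\{0\}$.
\end{definition}

\begin{proposition}\label{submersion}
Let $2\leq k\leq d$. The following holds.
\begin{enumerate}
\item[\rm(i)] Let $f$ be the restriction of a linear surjection $\C^N\to\C^k$, and let $\Pi\subset\check\PP^{N-1}$ be the $(k-1)$-plane spanned by its components. Then $f$ is a punctured submersion if and only if $\Pi\cap c^{-1}0=\emptyset$. In that case the maps $df_x\colon T_xX\to\C^k$ have right inverses of uniformly bounded norm for $x\neq0$ near $0$.
\item[\rm(ii)] A punctured submersion to $\C^k$ exists if and only if $\delta\geq k-1$. In that case a general linear projection is one.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider (i). Suppose $\Pi\cap c^{-1}0=\emptyset$. Then the unit covectors representing points of $\Pi$ stay at a positive distance from the conormal spaces at points $x\neq0$ near $0$. So their restrictions to $T_xX$ have norms bounded from below. Hence $f$ is a punctured submersion with bounded right inverses.

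Conversely, let $f$ be a punctured submersion. Let $G$ be the Grassmannian of $(k-1)$-planes in $\check\PP^{N-1}$, and set
$$I:=\{(x,H,\Pi')\in C(X)\times G\mid H\in\Pi'\}.$$
This space has pure dimension $\dim G+k-1$. Replace $X$ by its intersection with a small open ball. The map $f$ has no critical points on the boundary sphere, so $I\to G$ is proper over a connected neighborhood $G'$ of $\Pi$. A compact analytic subset of the ball is finite. Hence the fiber over $\Pi'\in G'$ lies in finitely many sets $\{x\}\times\Pi'$.

Suppose $I$ has a point over $\Pi$. By counting dimensions, $I$ maps onto $G'$ and the components of its fibers have dimension $k-1$. So every $\Pi'\in G'$ is contained in $c^{-1}x$ for some $x$. The planes contained in $c^{-1}0$ form a proper closed subset of $G$. The planes contained in $c^{-1}x$ for some $x\neq0$ depend on at most
$$d+k(N-d-k)<k(N-k)=\dim G$$
parameters. This is a contradiction.

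Consider (ii). A general $\Pi$ misses $c^{-1}0$ if and only if $\delta\geq k-1$. Any punctured submersion becomes linear once $X$ is embedded by its graph. Now apply (i).
\end{proof}

The next statement is the classical purity theorem for complete intersections, together with a consequence for quotients.

\begin{proposition}\label{lci}
Let $f\colon(X,0)\to(\C^k,0)$ be a punctured submersion with $k\geq2$. Suppose that $X=\widehat X/\Gamma$, where $(\widehat X,0)$ is a complete intersection and $\Gamma$ is a finite group acting freely away from $0$. Then $\Gamma$ is trivial, $X$ is smooth, and $f$ is a submersion.
\end{proposition}

\begin{proof}
Let $\widehat X\subset\C^{d+e}$ be defined by $e$ equations. The Jacobian matrix of these equations and of $f$ has size $(e+k)\times(d+e)$. If it drops rank at $0$, then it drops rank on a subset of $\widehat X$ of codimension at most $d-k+1<d$. This is impossible because $f$ is a punctured submersion on $\widehat X$. So $\widehat X$ is smooth and $f$ is a $\Gamma$-invariant submersion on it. After linearizing the action we see that $\Gamma$ fixes a submanifold of dimension at least $k$. Thus $\Gamma$ is trivial.
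\end{proof}

\begin{remark}
In particular, a singular isolated quotient singularity is never dc. So the mention of quotient singularities among the examples in \cite[Sct.\ 8]{Ran} cannot apply to isolated ones.
\end{remark}

\section{Fiber integrals of pluricanonical forms}\label{integrals}

In this section we prove the estimate on which the structure theorem rests. A $j$-canonical form $s$ on a complex manifold defines a measure $|s|^{2/j}$.

\begin{proposition}\label{bounded}
Let $B$ be a Zariski open neighborhood of $0$ in $\C^k$ with $k\geq2$, and set $B^\circ:=B-\{0\}$. Let $W$ be a smooth irreducible quasi-projective variety, and let $g\colon W\to B^\circ$ be a smooth projective morphism. Let $s$ be a section of $\omega_{W/B}^{\otimes j}$. Then the function
$$\nu(b):=\int_{W_b}|s|^{2/j}$$
is bounded near $0$.
\end{proposition}

\begin{proof}
We may assume $s\neq0$. Let $m$ be the dimension of the fibers and write $\omega:=\omega_{W/B}$. Let $Z$ be a projective resolution of a component of the cyclic cover $\{\sigma^j=s\}$ in the total space of $\omega$. Denote by $\psi\colon Z\to W$ the projection and set $h:=g\circ\psi$. The tautological section $\sigma$ of $\psi^*\omega$ defines a relative $m$-form on $Z$, also denoted by $\sigma$. Choose a hypersurface $D\subset B^\circ$ over whose complement $h$ is smooth and $Z_b\to W_b$ is generically finite of degree $\deg\psi$.

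Over $B^\circ-D$ consider the Hodge bundles $\mathcal E^p:=R^ph_*\Omega^{m-p}_{Z/B}$. The Higgs field has components $\theta_i\colon\mathcal E^p\to\mathcal E^{p+1}$ in the coordinate directions $\partial/\partial b_i$. Fix a K\"ahler form on $Z$ coming from a projective embedding, and give $\mathcal E:=\bigoplus\mathcal E^p$ the $L^2$ metric of harmonic forms. On each Lefschetz summand this is a constant multiple of the Hodge metric of a polarized variation. The norm $\|\sigma\|^2$ is a positive constant multiple of $\nu$.

For a word $\alpha=(i_1,\dots,i_p)$ set $\theta^\alpha:=\theta_{i_1}\cdots\theta_{i_p}$. This operator is zero for $p>m$. Define
$$\Phi:=\sum_{\alpha}\|\theta^\alpha\sigma\|^2,$$
where the sum runs over all words of length at most $m$, including the empty word.

First we show that $\log\Phi+|b|^2$ is plurisubharmonic on $B^\circ-D$. By Griffiths' formula \cite{Gri}, the curvature of $\mathcal E$ satisfies
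$$\langle\Theta(\xi,\bar\xi)u,u\rangle=\|\theta_\xi u\|^2-\|\theta_\xi^*u\|^2\leq\|\theta_\xi u\|^2 .$$
Regard $(\theta^\alpha\sigma)_\alpha$ as a holomorphic section of a direct sum of copies of $\mathcal E$. Where $\Phi\neq0$ we get
$$\partial\bar\partial\log\Phi\,(\xi,\bar\xi)\geq-\frac{1}{\Phi}\sum_\alpha\|\theta_\xi\theta^\alpha\sigma\|^2\geq-\frac{|\xi|^2}{\Phi}\sum_{\alpha,i}\|\theta_i\theta^\alpha\sigma\|^2\geq-|\xi|^2 .$$

Next we show that $\Phi$ is bounded near each point $b_0\in D$. We follow the construction of \cite{VZ}. Let $\Omega_W^q/F^2$ be the quotient of $\Omega^q_W$ by the forms containing at least two differentials from the base. Twist the sequences
$$0\to g^*\Omega^1_B\otimes\Omega^{q-1}_{W/B}\to\Omega^q_W/F^2\to\Omega^q_{W/B}\to0$$
by $\omega^{-1}$. Their connecting maps give operators $\tau_i\colon\mathcal F^p\to\mathcal F^{p+1}$ on the sheaves
$$\mathcal F^p:=R^pg_*\bigl(\omega^{-1}\otimes\Omega^{m-p}_{W/B}\bigr).$$
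These operators are defined on all of $B^\circ$ because $g$ is smooth. Over $B^\circ-D$, pulling back by $\psi$ and multiplying by $\sigma$ maps the twisted sequences $\OO$-linearly to the corresponding untwisted sequences on $Z$. The connecting maps of the latter are the $\theta_i$, up to sign. The section $1$ of $\mathcal F^0=g_*\OO_W$ is sent to $\sigma$. So $\theta^\alpha\sigma$ is, up to sign, the image of $\tau^\alpha(1)$.

Let $\alpha$ have length $p$, and let $U\subset B^\circ$ be a small ball about $b_0$. Represent $\tau^\alpha(1)$ by a $\bar\partial$-closed $(0,p)$-form on $g^{-1}U$ with values in $\omega^{-1}\otimes\Omega^{m-p}_{W/B}$. Lift it to a smooth form with values in $\omega^{-1}\otimes\Omega_W^{m-p}$, pull it back, and multiply by $\sigma$. The result is a smooth form $a$ on the manifold $h^{-1}U$. For $b\in U-D$ its restriction to $Z_b$ represents $\pm\theta^\alpha\sigma(b)$. A harmonic form has the least norm in its Dolbeault class. Therefore
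$$\|\theta^\alpha\sigma(b)\|^2\leq\operatorname{vol}(Z_b)\cdot\sup_{Z_b}|a|^2 .$$
The volume is constant, and the supremum is bounded near $b_0$ because $h$ is proper.

It follows that $\log\Phi+|b|^2$ extends to a plurisubharmonic function on $B^\circ$. Since $k\geq2$, it extends across $0$ as well \cite{GR}. So it is bounded from above near $0$. Hence $\nu$ is bounded near $0$ off $D$, and then on $D$ by continuity.
\end{proof}

\section{The canonical modification}\label{canonical}

In this section we prove the structure theorem. We use the terminology of \cite{KM}. A {\it divisor over $0$} is a prime divisor $E$ on a smooth model of $X$ whose image in $X$ is $0$. Its log discrepancy with respect to a $\Q$-Gorenstein model $X'$ is denoted by $A_{X'}(E)$. For a pluricanonical form $\eta$ we write $\ord_E\eta$ for the order of its pullback along $E$. Let $\fm$ be the ideal of $0$.

\begin{theorem}\label{structure}
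Let $(X,0)$ be a singular normal isolated singularity of dimension $d$ and defect $\delta\geq1$. Set $k:=\delta+1$ and $m:=d-k$. The following holds.
\begin{enumerate}
\item[\rm(i)] For every $j\geq1$, every $\eta\in\omega^{[j]}_{X,0}$ and every divisor $E$ over $0$,
$$\ord_E\eta\geq j\,(k\ord_E\fm-1).$$
\item[\rm(ii)] The algebra $\bigoplus_j\omega_X^{[j]}$ is finitely generated, the canonical modification $\pi\colon X'\to X$ is small, and $X'$ is terminal.
\item[\rm(iii)] There is a punctured submersion $f=(f_1,\dots,f_k)$ on $X$ with the following properties. If $H_i\subset X'$ is the divisor of $f_i\circ\pi$, then $(X',H_1+\dots+H_k)$ is dlt. The map $f\circ\pi$ is flat, and its fiber $X_0'$ over $0$ is an irreducible normal klt variety of dimension $m$.
\item[\rm(iv)] We have $m\geq2$, that is, $\delta\leq d-3$.
\end{enumerate}
\end{theorem}

\step{Proof}

Suppose $m=0$. Then a punctured submersion to $\C^d$ is finite, and it is \'etale over the complement of the origin, which is simply connected. Since $X$ is normal, the map is an isomorphism. This contradicts our hypothesis, so $m\geq1$.

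Isolated singularities are algebraic \cite[Thm.\ 3.8]{Art}. So we may assume that $X$ is an affine neighborhood of $0$ in a normal projective variety $\overline X$ that is smooth away from $0$. We shrink $X$ whenever necessary.

\step{The volume estimate}

\begin{lemma}\label{volume}
For each $j\geq1$ there is an algebraic punctured submersion $f\colon(X,0)\to(\C^k,0)$ with the following property. For every $\eta\in\omega^{[j]}_{X,0}$ there are a neighborhood $U$ of $0$ and a constant $C$ such that, for all small $\epsilon>0$,
\begin{equation}\label{estimate}
\int_{(U-\{0\})\cap\{|f|<\epsilon\}}|\eta|^{2/j}\leq C\epsilon^{2k}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a very ample line bundle $L$ on $\overline X$ such that $\omega^{[j]}_{\overline X}\otimes L^{jk}$ is globally generated. Let $s_0$ be a section of $L$ that does not vanish at $0$, and let $s_1,\dots,s_k$ be general sections that vanish at $0$. Set $f_i:=s_i/s_0$. By Prp.\ \ref{submersion}, $f$ is a punctured submersion. Set
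$$\overline W:=\{(x,b)\in\overline X\times\C^k\mid s_i(x)=b_is_0(x)\ \text{for all } i\}.$$
Near $p:=(0,0)$ the projection $\overline W\to\C^k$ is identified with $f$. By Bertini's theorem it is smooth at all other points of the fiber over $0$. Since it is proper, there is a Zariski open neighborhood $B$ of $0$ over which it is smooth away from $p$. Let $W$ be the preimage of $B-\{0\}$. It is irreducible, because the open set $s_0\neq0$ is a graph and its complement has smaller dimension.

By adjunction $\omega_{W/B}$ is the pullback of $\omega_{\overline X}\otimes L^k$. So a global section $\eta\otimes s_0^{jk}$ of $\omega^{[j]}_{\overline X}\otimes L^{jk}$ defines a section of $\omega_{W/B}^{\otimes j}$. Where $s_0\neq0$, this section is $\pm\eta/(df_1\wedge\dots\wedge df_k)^j$. Prp.\ \ref{bounded} and Fubini's theorem give (\ref{estimate}) for $\eta$. These forms $\eta$ generate $\omega^{[j]}_{X,0}$, so (\ref{estimate}) holds for all its elements.
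\end{proof}

\step{Extension of pluricanonical forms}

Fix $j$, take $f$ as in Lemma \ref{volume}, and set $\fa:=(f_1,\dots,f_k)$. Let $E$ be a divisor over $0$ and let $\eta\neq0$. Set $e:=\ord_E\fa$ and $a:=1+(\ord_E\eta)/j$. Near a general point of $E$, with local equation $z$, the function $|f|$ is comparable to $|z|^e$. The measure $|\eta|^{2/j}$ is comparable to $|z|^{2a-2}$ times Lebesgue measure. So the integral in (\ref{estimate}) is infinite if $a\leq0$, and is at least a constant times $\epsilon^{2a/e}$ if $a>0$. Hence
\begin{equation}\label{order}
1+\frac{\ord_E\eta}{j}\geq k\ord_E\fa\geq k\ord_E\fm .
\end{equation}
This proves (i).

Let $\widetilde X\to X$ be a projective resolution that is an isomorphism away from $0$. By (i), $\bigoplus\omega_X^{[j]}$ is the relative canonical algebra of $\widetilde X$. The latter is finitely generated by \cite[Thm.\ 1.2]{BCHM}, and its Proj is $X'$. By \cite[Lem.\ 6.2]{KM}, $\pi$ is small and $K_{X'}$ is $\Q$-Cartier and $\pi$-ample.

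From now on fix $j$ such that $\omega^{[j]}_{X'}$ is invertible and generated by the sections of $\omega_X^{[j]}$. Let $f$ and $\fa$ be chosen for this $j$. Taking the minimum over $\eta$ in (\ref{order}) gives
\begin{equation}\label{lc}
A_{X'}(E)\geq k\ord_E\fa\geq2
\end{equation}
for every divisor $E$ over $0$. As $X'$ is smooth away from $\pi^{-1}0$, it is terminal. This proves (ii).

\step{The central fiber}

Set $X_0:=f^{-1}0$. We may assume that $f$ is a submersion on $X-\{0\}$ and that every component of $X_0$ contains $0$. Let $\mu\colon\widetilde X\to X'$ be a log resolution of $\fa$ and $\fm$ that over $X-\{0\}$ is the blowup of the manifold $X_0-\{0\}$. Write
$$\fa\OO_{\widetilde X}=\OO_{\widetilde X}(-F)\qquad\text{and}\qquad K_{\widetilde X}+\Delta=\mu^*K_{X'}+kF .$$
The components of $\Delta$ are $\mu$-exceptional, and the coefficient of $E$ is $1-A_{X'}(E)+k\ord_E\fa$. By (\ref{lc}) it is at most $1$ if $E$ lies over $0$. It equals $1$ if $E$ dominates a component of $X_0$. Let $E_1,\dots,E_r$ be the components with coefficient $1$.

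We claim that the $E_i$ are pairwise disjoint. Suppose $E_1$ meets $E_2$. The intersection lies over $0$. Take local equations $z_1$ and $z_2$ at a general point of it, and set $e_i:=\ord_{E_i}\fa$. Choose $\eta$ generating $\omega^{[j]}_{X'}$ at the image of this point. Then $|f|$ is comparable to $|z_1^{e_1}z_2^{e_2}|$, and $|\eta|^{2/j}$ is comparable to $|z_1|^{2ke_1-2}|z_2|^{2ke_2-2}$ times Lebesgue measure. Substitute $u_i:=|z_i|^{2ke_i}$. We find that the integral in (\ref{estimate}) is at least a constant times $\epsilon^{2k}\log(1/\epsilon)$. This is a contradiction.

The divisor $-(K_{\widetilde X}+\Delta)$ is $\mu$-nef. By the connectedness theorem of Koll\'ar and Shokurov \cite[Thm.\ 5.48]{KM}, the union of the $E_i$ is connected near each fiber of $\mu$. Therefore the images $\mu(E_i)$ are pairwise disjoint.

The multiplier ideal $\mathcal J:=\mu_*\OO(-\lfloor\Delta\rfloor)$ is the reduced ideal of the union of these images. It contains $\fa\OO_{X'}$ because $\ord_{E_i}\fa>0$ for all $i$. The opposite inclusion is Skoda's theorem \cite[Sct.\ 9.6]{Laz}; here is the argument. Set $R:=\lceil K_{\widetilde X}-\mu^*K_{X'}\rceil$, so that $-\lfloor\Delta\rfloor=R-kF$. The functions $f_i$ generate $\OO(-F)$. So they define an exact Koszul complex ending in $\OO(R-kF)$, whose terms are sums of the sheaves $\OO(R-pF)$ with $0\leq p\leq k$. These sheaves have no higher direct images by Kawamata--Viehweg vanishing. Hence
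$$\mathcal J=\fa\cdot\mu_*\OO(R-(k-1)F)\subset\fa\OO_{X'} .$$

Thus the scheme $X_0'$ defined by $\fa\OO_{X'}$ is reduced and is the disjoint union of the $\mu(E_i)$. It is connected because $X_0$ and the fibers of $\pi$ are. So $r=1$. As $m\geq1$, the divisor $E_1$ dominates a component of $X_0$. Therefore $X_0'$ is irreducible of dimension $m$. A terminal variety is Cohen--Macaulay, so $f\circ\pi$ is flat.

Replace the $f_i$ by general linear combinations. Then $\mu^*H_i=F+\widetilde H_i$, where the $\widetilde H_i$ are general members of a free linear system. The divisor $\Delta+\sum\widetilde H_i$ has simple normal crossings and coefficients at most $1$. Its components of coefficient $1$ are $E_1$ and the $\widetilde H_i$, and no intersection of these lies over $0$. So every divisor over $0$ has positive log discrepancy for the pair $(X',\sum H_i)$. Away from $\pi^{-1}0$ this pair has simple normal crossings. Hence it is dlt.

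By adjunction for dlt pairs \cite[Thms.\ 4.16 and 4.19]{Kol13}, the minimal stratum $X_0'$ is normal and is klt together with its different. The different is zero: $X_0'$ is a normal complete intersection of Cartier divisors, so $X'$ is smooth and the $H_i$ are transverse at each codimension one point of $X_0'$. This proves (iii).

Finally, suppose $m=1$. Then $X_0'$ is a smooth curve, so $X'$ is smooth along it. The proper closed subset $\pi^{-1}0$ of $X_0'$ is finite. So $\pi$ is an isomorphism and $X$ is smooth, a contradiction. This proves (iv). \qed

\section{Minimal log discrepancies}\label{discrepancies}

In this section we treat the $\Q$-Gorenstein case, in which $X'=X$. Recall that $\mld_0(X)$ is the infimum of $A_X(E)$ over all divisors $E$ over $0$.

\begin{theorem}\label{mld}
In the setup of Thm.\ \ref{structure}, suppose $X$ is $\Q$-Gorenstein. Let $f$ be as in part {\rm(iii)} of that theorem, and set $X_0:=f^{-1}0$. Then
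$$\mld_0(X)\geq k+\frac m2=\frac{d+\delta+1}{2}\qquad\text{and}\qquad\mld_0(X_0)\geq\frac m2 .$$
\end{theorem}

We recall the two results from contact topology that we need. For a closed Reeb orbit $\gamma$ let $P_\gamma$ be its linearized return map on the contact hyperplane. Set
$$\mu^-(\gamma):=\operatorname{CZ}(\gamma)-\tfrac12\dim\ker(P_\gamma-\mathrm{id}),$$
where CZ is the Conley--Zehnder index. This number is well defined if the first Chern class of the contact structure is torsion and the first Betti number of the manifold is zero. The following is a consequence of \cite[Thm.\ 1.1]{McL}.

\begin{theorem}[McLean]\label{McLean}
Let $(Y,0)$ be a normal $\Q$-Gorenstein isolated singularity of dimension $n$ whose link has first Betti number zero. Let $h\geq0$. Suppose the link has a contact form with $\mu^-(\gamma)+n-3\geq h$ for all closed Reeb orbits $\gamma$. Then $\mld_0(Y)\geq1+h/2$.
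\end{theorem}

A Stein domain of complex dimension $n$ is {\it subcritical} if it has a strictly plurisubharmonic defining Morse function all of whose indices are less than $n$.

\begin{theorem}[Cieliebak \cite{Cie}, see also {\cite[Sct.\ 14.4]{CE}}]\label{split}
A subcritical Stein domain of complex dimension $n$ is deformation equivalent to a sublevel set in $\widehat V\times\C$, where $\widehat V$ is the completion of a Weinstein domain $V$ of real dimension $2n-2$. In particular, the two domains have contactomorphic boundaries.
\end{theorem}

\step{Proof of Theorem \ref{mld}}

We bound the discrepancies of the restriction of $f$ to an arbitrary arc in the base, and then choose the arc to suit a given divisor.

Embed $X$ in $\C^N$ so that $f$ is linear. Let $\beta\colon(\C,0)\to(\C^k,0)$ be a nonconstant holomorphic germ, and set
$$Y:=\{(x,t)\in X\times\C\mid f(x)=\beta(t)\}.$$
Then $Y$ is flat over the $t$-line. Its central fiber is the klt variety $X_0$, and its other fibers are smooth. So $Y$ is a normal isolated singularity of dimension $n:=m+1\geq3$, and it is rational by \cite{Elk}. Let $\eta$ generate the invertible sheaf $\omega_X^{[r]}$, and set $db:=df_1\wedge\dots\wedge df_k$. Then $(dt)^r\otimes\eta/(db)^r$ trivializes $\omega_{Y-\{0\}}^{\otimes r}$. So $Y$ is $\Q$-Gorenstein.

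The link of $Y$ has first Betti number zero. Indeed, let $\widetilde Y$ be a resolution of a contractible Stein representative. Rationality and the exponential sequence give $H^1(\widetilde Y,\Q)=0$. The classes of the exceptional divisors are independent in $H^2(\widetilde Y,\Q)$, so the link has the same first Betti number as $\widetilde Y$.

\step{A subcritical filling}

\begin{lemma}\label{filling}
The link of $Y$ is the contact boundary of a subcritical Stein domain with torsion first Chern class.
\end{lemma}

\begin{proof}
Since $k\geq2$, there is a vector $e\neq0$ in $\C^k$ such that $\beta(t)\notin\C e$ for small $t\neq0$. Set
$$Y_u:=\{(x,t)\mid f(x)=\beta(t)+ue\}\qquad\text{and}\qquad\rho_A:=|x|^2+A|t|^2\quad(A\geq1).$$
For $u\neq0$ the point $\beta(t)+ue$ is never $0$. So $Y_u$ is smooth, $t$ is a submersion on it, and $(dt)^r\otimes\eta/(db)^r$ trivializes $\omega_{Y_u}^{\otimes r}$. We have $Y_0=Y$. By Prp.\ \ref{submersion} (i) there is a constant $C$ such that at each point of $Y_u$ with $x\neq0$ near the origin there is a tangent vector $(v,1)$ with $|v|\leq C$.

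Along a real analytic arc in $Y$ starting at $0$, the functions $|x|^2$ and $|t|^2$ are initially nondecreasing, and one of them has positive derivative. So by the curve selection lemma there is $R>0$ such that, for all $A\geq1$, the function $\rho_A$ has no critical point on $Y\cap\{0<\rho_A\leq R\}$. We may also assume that $|x|^2$ has no critical point on $X_0\cap\{0<|x|^2\leq R\}$.

Choose $\tau,u_0>0$ so small that $C\tau\sqrt R\leq R/4$ and the following holds. For $|t|\leq\tau$ and $|u|\leq u_0$, the function $|x|^2$ has no critical point on the part of $f^{-1}(\beta(t)+ue)$ where $R/4\leq|x|^2\leq R$. Set $A_0:=\max(1,R/\tau^2)$.

Let $A\geq A_0$ and $|u|\leq u_0$. Let $(x,t)$ be a critical point of $\rho_A$ on the smooth part of $Y_u$ with $\rho_A(x,t)\leq R$. Then $|t|\leq\tau$, and $x$ is a critical point of $|x|^2$ on its fiber. Hence $|x|^2<R/4$. Evaluating $\partial\rho_A$ on $(v,1)$ gives $A|t|\leq C|x|$, so $A|t|^2\leq R/4$. Thus $\rho_A(x,t)<R/2$.

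It follows that the hypersurfaces $Y_u\cap\{\rho_A=R\}$ form a smooth family of compact contact manifolds for $A\geq A_0$ and $|u|\leq u_0$. For $u=0$ they are the link of $Y$. By Gray's theorem all of them are contactomorphic to it.

Fix $u\neq0$ and let $A\to\infty$. The critical points of $\rho_A$ in $Y_u\cap\{\rho_A\leq R\}$ accumulate on a compact subset of the fiber $t=0$. Near a point of that subset take holomorphic coordinates $(w_1,\dots,w_m,t)$ on $Y_u$. In these coordinates the real Hessian of $\rho_A$ is $Q+2A|dt|^2$, where $Q$ is the Hessian of $|x|^2$. The function $|x|^2$ is strictly plurisubharmonic on the fibers. So, after shrinking the chart, $Q$ is uniformly positive definite on a fixed real subspace $P\subset\ker dt$ of dimension $m$. For large $A$ the Hessian of $\rho_A$ is then positive definite on $P\oplus\C\,\partial_t$, which has real dimension $m+2$.

Finitely many charts suffice. So for large $A$ the sum of the index and the nullity of each critical point is at most $2n-(m+2)=m$. A small perturbation of $\rho_A$ in the interior is a strictly plurisubharmonic Morse function with indices at most $m<n$.
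\end{proof}

\step{Indices of Reeb orbits}

The following computation is of a standard kind. We include it because we need a bound for all orbits of a single contact form.

\begin{lemma}\label{index}
The link of $Y$ has a contact form with $\mu^-(\gamma)\geq2$ for every closed Reeb orbit $\gamma$.
\end{lemma}

\begin{proof}
Apply Thm.\ \ref{split} to the filling of Lemma \ref{filling}. We obtain a Weinstein domain $(V,\lambda_V,H)$ of real dimension $2m$ with torsion first Chern class. Normalize its Morse function $H$ so that $\partial V=\{H=1\}$. The link of $Y$ is contactomorphic to
$$\Sigma:=\{H+|z|^2=1\}\subset V\times\C,\qquad\lambda:=\lambda_V+\tfrac\epsilon2(p\,dq-q\,dp),$$
where $z=p+iq$. By Gray's theorem we may take any $\epsilon>0$. We compute indices with the trivialization of a power of the canonical bundle of $V\times\C$ given by one on $V$ and by $dz$.

Up to parametrization, the Reeb flow is the Hamiltonian flow of $H+|z|^2$. This is the product of the flow of $H$ and the rotation $z\mapsto e^{2is/\epsilon}z$. Choose $T_0>0$, independent of $\epsilon$, with two properties. First, the flow of $H$ on $V$ has no nonconstant orbit of period at most $T_0$. Second, at a critical point of $H$ the linearized flow has no eigenvalue $1$ at times $0<s\leq T_0$. Let $\gamma$ be a closed orbit with Hamiltonian period $T$.

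Suppose $T\leq T_0$. Then $\gamma$ is a circle over a critical point $v$ of $H$, traversed $l\geq1$ times. Along $\gamma$ the contact hyperplane is $T_vV$. The linearized flow on it has index $m-\operatorname{ind}(v)$ in the constant frame. The complementary plane is framed by the Liouville and Reeb fields, and this frame turns $l$ times relative to $\partial_z$. Hence
$$\mu^-(\gamma)=m-\operatorname{ind}(v)+2l\geq2,$$
because the indices of a Weinstein Morse function on $V$ are at most $m$.

Suppose $T>T_0$. Let $\hat\mu$ denote the mean index \cite{SZ}. Then $\mu^-(\gamma)\geq\hat\mu(\gamma)-m$. The linearized flow on $T(V\times\C)$ preserves the Hamiltonian vector field and $T\Sigma$. So it is block triangular, and its diagonal blocks are the linearized Reeb flow on the contact hyperplane and two identities. Therefore it has mean index $\hat\mu(\gamma)$.

The rotation in $\C$ contributes $2T/(\pi\epsilon)$ to this number. The contribution of $V$ is a fixed multiple of the average change of phase, per period, of a Lagrangian plane transported by the linearized flow of $H$. The bundle of Lagrangian planes over $V$ is compact, so the phase changes with bounded speed. Thus this contribution is at least $-C'T$, with $C'$ independent of $\gamma$ and $\epsilon$. For small $\epsilon$ we get
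$$\mu^-(\gamma)\geq\Bigl(\frac{2}{\pi\epsilon}-C'\Bigr)T_0-m\geq2. \qedhere$$
\end{proof}

Apply Thm.\ \ref{McLean} with $h=n-1=m$. For every nonconstant $\beta$ we obtain
\begin{equation}\label{arc}
\mld_0(Y)\geq1+\frac m2 .
\end{equation}

\step{Completing the proof}

Let $E$ be a divisor over $0\in X$. The restriction of $\ord_E$ to the function field of $\C^k$ is a divisorial valuation centered at $0$. Write it as $e\cdot\ord_D$, where $D$ is a prime divisor on a smooth model $B'\to\C^k$ that is an isomorphism away from $0$. Choose a smooth model $\widetilde X$ of $X$ that contains $E$, maps to $B'$, and is isomorphic to $X$ over $\{f\neq0\}$. Then $E$ dominates $D$.

At a general point of $E$ there are coordinates $(z,y_2,\dots,y_k,w_1,\dots,w_m)$ in which $E=\{z=0\}$ and the map to $B'$ is $(z^e,y_2,\dots,y_k)$. Here $D$ is defined by the first coordinate on $B'$. Let $\beta(t)$ be the image in $\C^k$ of the arc $(t^e,0,\dots,0)$ in $B'$, and define $Y$ using this $\beta$.

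Pull $\widetilde X\to B'$ back to the arc, take the closure of the part $t\neq0$, and normalize. The result is a modification of $Y$. It has a chart with coordinates $(z,w)$ on which $t=z$. Let $E'$ be the divisor $z=0$ in this chart. It lies over $0\in Y$. Up to units, on $\widetilde X$ we have
$$\eta=\bigl(z^{A_X(E)-1}\,dz\wedge dy\wedge dw\bigr)^r\qquad\text{and}\qquad db=z^{eA_{\C^k}(D)-1}\,dz\wedge dy .$$
So the generator $(dt)^r\otimes\eta/(db)^r$ of $\omega_Y^{[r]}$ vanishes to order $r\,(A_X(E)-eA_{\C^k}(D))$ along $E'$. By (\ref{arc}),
$$A_X(E)\geq eA_{\C^k}(D)+\frac m2 .$$
Since $A_{\C^k}(D)\geq k$, the first inequality of the theorem follows.

The coordinate hyperplanes in $\C^k$ form a log canonical pair, so $eA_{\C^k}(D)\geq\sum_i\ord_Ef_i$. Hence every divisor over $0$ has log discrepancy at least $m/2$ for the pair $(X,\sum H_i)$. Minimal log discrepancies do not decrease under adjunction \cite[Ch.\ 4]{Kol13}. Restricting successively to the normal varieties $H_1$, $H_1\cap H_2,\dots,X_0$ gives the second inequality. \qed

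\begin{corollary}\label{five}
A singular normal $\Q$-Gorenstein isolated singularity with $\delta\geq1$ satisfies $\delta\leq d-5$.
\end{corollary}

\begin{proof}
Suppose $\delta\geq d-4$. Let $\widehat X\to X$ be the index one cover. It is \'etale away from $0$. By Prp.\ \ref{submersion} its defect is at least $\delta$. By Prp.\ \ref{lci} it is enough to show that $\widehat X$ is a hypersurface.

We may assume $\widehat X$ is singular. Apply Thms.\ \ref{structure} and \ref{mld} to it. Then $\widehat X$ is terminal, hence Gorenstein. It is the total space of a deformation of a Gorenstein isolated singularity $\widehat X_0$ of dimension $\hat m\in\{2,3\}$ with $\mld_0(\widehat X_0)\geq\hat m/2$. So $\widehat X_0$ is a canonical surface singularity or a Gorenstein terminal threefold singularity. Both are hypersurfaces, the latter by Reid \cite{Rei}. Therefore $\widehat X$ is a hypersurface too.
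\end{proof}

\section{Maximal defect and generalized smoothability}\label{classification}

In this section we describe the normal singularities with $\delta=d-3$ and draw the consequences for deformations. We finish with examples showing that our bounds are sharp.

\begin{definition}
Let $(S,E)$ be the germ of a smooth surface along a connected compact curve with negative definite intersection matrix. An {\it isolating deformation} of $(S,E)$ over $\C^k$ is the germ along $E$ of a smooth map $\mathcal S\to(\C^k,0)$ with central fiber $S$, such that every compact curve in $\mathcal S$ lies in $E$.
\end{definition}

After shrinking, any deformation of $(S,E)$ is a $1$-convex map \cite{Rie}. So its total space has a Remmert reduction, which is a proper map to a normal Stein space contracting exactly the compact curves. The union of these curves is an analytic set, proper over the base.

\begin{theorem}\label{maximal}
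Let $d\geq4$ and set $k:=d-2$. The following holds.
\begin{enumerate}
\item[\rm(i)] The singular normal isolated singularities of dimension $d$ and defect $d-3$ are exactly the germs obtained by contracting $E$ in an isolating deformation over $\C^k$ of some $(S,E)$.
\item[\rm(ii)] A pair $(S,E)$ has an isolating deformation over $\C^k$ if and only if $K_S\cdot D-D^2\geq2k$ for every nonzero effective cycle $D$ supported on $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider (i). Let $X$ have defect $d-3$, and take $\pi$ and $f$ as in Thm.\ \ref{structure}. The flat map $f\circ\pi$ is smooth except possibly at the singular points of the normal surface $S:=X_0'$. At such a point $x$, the germ $(X',x)$ is a normal $\Q$-Gorenstein isolated singularity with a punctured submersion to $\C^{d-2}$. By Prp.\ \ref{submersion} and Cor.\ \ref{five} it is smooth, and by Prp.\ \ref{lci} the map $f\circ\pi$ is a submersion at $x$. Thus $f\circ\pi$ is smooth everywhere.

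Since $X$ is singular, $E:=\pi^{-1}0$ is a connected curve in $S$. It is contractible in $S$, hence negative definite. There are no other compact curves in $X'$. So $X'$ is an isolating deformation.

Conversely, contract $E$ in an isolating deformation. The result $X$ is normal and is smooth away from one point. It is singular there, because a manifold has no nontrivial small modification. The map to $\C^k$ descends to a punctured submersion. So $\delta\geq d-3$, and equality holds by Thm.\ \ref{structure}.

Consider (ii). For an effective divisor $D$ with compact support, Riemann--Roch gives
$$\chi(\OO_D(D))=-\tfrac12(K_S\cdot D-D^2).$$
Let $\mathcal S$ be an isolating deformation. The relative Douady space of $\mathcal S$ has dimension at least $k+\chi(\OO_D(D))$ at $D$. This is the standard estimate for local complete intersections \cite[Thm.\ I.2.15]{Kol96}, whose proof is formal. That dimension is zero, because all compact curves lie in $E$. The inequality follows.

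Conversely, suppose the inequalities hold. By Laufer \cite{Lau80} there is a $1$-convex deformation $\mathcal M\to Q$ of $S$ over a manifold $Q$ such that the Kodaira--Spencer map $T_qQ\to H^1(M_q,T_{M_q})$ is onto for all $q$ near $0$. Let $\Sigma\subset Q$ be the analytic set of points whose fibers contain a compact curve. We show that each component $\Sigma_1$ of the germ $(\Sigma,0)$ has codimension at least $k$. The argument is in the spirit of \cite{Lau81}.

Take an arc in $\Sigma_1$ through $0$ whose other points are general in $\Sigma_1$. Let $q\neq0$ be a point on the arc. By generic flatness, some reduced irreducible compact curve $C\subset M_q$ moves in a flat family over a neighborhood of $q$ in $\Sigma_1$. Therefore $T_q\Sigma_1$ is in the kernel of the composition
$$T_qQ\to H^1(M_q,T_{M_q})\to H^1(C,T_{M_q}|_C)\to H^1(C,\OO_C(C)).$$
The second map is onto because $H^2$ of a coherent sheaf vanishes on a noncompact connected surface. The third is onto because $T_{M_q}|_C\to\OO_C(C)$ has finitely supported cokernel. Hence
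$$\codim\Sigma_1\geq h^1(\OO_C(C))\geq\tfrac12(K_{M_q}\cdot C-C^2).$$

After a finite base change of the arc, $C$ sweeps out a divisor in the threefold over the arc, proper and flat over it. Its central fiber is a nonzero effective cycle $D$ on $E$ with $K_S\cdot D=K_{M_q}\cdot C$ and $D^2=C^2$. So $\codim\Sigma_1\geq k$. A general $k$-dimensional submanifold of $Q$ through $0$ therefore meets $\Sigma$ only at $0$. The restriction of $\mathcal M$ to it is isolating.
\end{proof}

\begin{corollary}\label{low}
Let $(X,0)$ be a reduced equidimensional isolated singularity.
\begin{enumerate}
\item[\rm(i)] Suppose $d=2$ or $3$. Then $X$ is dc if and only if each branch has smooth normalization and each normalization map has differential of rank at least $2$ at the origin.
\item[\rm(ii)] Suppose $d=4$ and $X$ is normal and singular. Then $X$ is dc if and only if it is the contraction of an isolating deformation over $\C^2$. A pair $(S,E)$ occurs if and only if $p_a(E_i)-E_i^2\geq3$ for every component $E_i$ of $E$.
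\end{enumerate}
\end{corollary}

\begin{proof}
Consider (i). A punctured submersion to $\C^2$ induces one on the normalization of each branch. That normalization is smooth by Thm.\ \ref{structure} (iv), and the induced map is a submersion by Prp.\ \ref{lci}. Conversely, under the stated conditions a general linear map to $\C^2$ is a submersion on the normalization of each branch.

Consider (ii). A singular normal dc germ of dimension $4$ has $\delta=1$, so Thm.\ \ref{maximal} applies. For $D=E_i$ its inequality reads $p_a(E_i)-E_i^2\geq3$. If this holds for all $i$, then $K_S\cdot E_i\geq1$ for all $i$. For any other nonzero effective $D$ we then have $K_S\cdot D\geq2$ and $D^2\leq-1$. So the even number $K_S\cdot D-D^2$ is at least $4$.
\end{proof}

\begin{corollary}\label{smoothability}
Let $(Z,0)$ be a normal isolated singularity of dimension $d\geq2$. Suppose that $d\leq3$, or that $Z$ is Gorenstein and $d\leq5$. Then every deformation of $Z$ with dc general fiber is a smoothing.
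\end{corollary}

\begin{proof}
The nearby fibers are normal with isolated singularities, and they are Gorenstein if $Z$ is. Apply Thm.\ \ref{structure} (iv) and Cor.\ \ref{five}.
\end{proof}

\begin{corollary}\label{purity}
Let $\mathcal Z\to T$ be a good representative of a flat deformation, over a manifold $T$, of a reduced equidimensional isolated singularity of positive dimension at most $3$. Suppose the general fiber is smooth and $\mathcal Z$ is normal and $\Q$-Gorenstein. Then the discriminant is empty or of pure codimension one in $T$.
\end{corollary}

\begin{proof}
Suppose it has a component of codimension $k\geq2$. Restrict the family to a transversal $(\C^k,0)$ at a general point of that component. Let $X$ be the germ of the total space at a singular point of the central fiber. Then $X$ has an isolated singularity, is normal because its depth is at least $k$, and is $\Q$-Gorenstein. It has a punctured submersion to $\C^k$, so $\delta\geq k-1\geq\dim X-4$. By Cor.\ \ref{five} it is smooth. By Prp.\ \ref{lci} so is the central fiber, a contradiction.
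\end{proof}

\begin{example}
Let $X$ be the cone over the Grassmannian $\mathrm{Gr}(2,5)\subset\PP^9$. It is Gorenstein with $d=7$ and $\delta=2$ (see \cite{Tev}), and $\mld_0(X)=5$ is the Fano index. The cone over a smooth hyperplane section has $d=6$, $\delta=1$ and minimal log discrepancy $4$. So Thm.\ \ref{mld} and Cor.\ \ref{five} are sharp. A general linear map $X\to\C^3$ is a Gorenstein smoothing of a $4$-dimensional singularity whose discriminant is a point. So Cor.\ \ref{purity} is sharp as well.

More generally, let $V$ be a nonlinear manifold of Picard number one and dual defect $\delta\geq1$. Ein's formula for the degree of its lines shows that the normalized cone over $V$ has minimal log discrepancy $(d+\delta+1)/2$.

The cone over the Segre embedding of $\PP^1\times\PP^2$ is the simplest case of Thm.\ \ref{maximal}. Here $d=4$ and $E$ is a smooth rational curve with $E^2=-3$. This cone is dc, and it is rigid, hence not smoothable. So the bound $d\leq3$ in Cor.\ \ref{smoothability} cannot be improved.
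\end{example}

\begin{example}
We show that every pair $(d,\delta)$ with $1\leq\delta\leq d-3$ occurs. Set $k:=\delta+1$ and $a:=d-\delta-3$. Let $C$ be a smooth projective curve of genus at least $2$. Let $P$ be a very ample line bundle on $C$, and let $M$ be a line bundle of degree one with no nonzero sections. Let $X'$ be the total space of the dual of the ample bundle
$$P^{\oplus(k+1)}\oplus M^{\oplus a}.$$
Contracting the zero section $C$ gives a singular normal isolated singularity $X$ of dimension $k+2+a=d$.

Along $C$, the differential of a function on $X$ is given by its part of degree one in the fibers. This is a section of $P^{\oplus(k+1)}$, and every section arises in this way. On a curve, $k$ general sections of a globally generated bundle of rank $k+1$ are everywhere independent. So $X$ has a punctured submersion to $\C^k$.

On the other hand, any $k+1$ sections of $P^{\oplus(k+1)}$ are dependent somewhere, because this bundle has positive degree. So every map $(X,0)\to(\C^{k+1},0)$ has a critical point on $X'$ lying on $C$. The critical locus on the manifold $X'$ is determinantal, of dimension at least $k\geq2$ at that point. It is therefore not contained in $C$, and the map is not a punctured submersion. By Prp.\ \ref{submersion} the defect of $X$ is exactly $k-1=\delta$.

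For odd $a$ the number $d-\delta$ is even, which Landman's theorem rules out for cones over nonlinear manifolds. For $a=1$ the example shows that the $\Q$-Gorenstein hypothesis is needed to exclude $\delta=d-4$ in Cor.\ \ref{five}. We do not know whether $d-\delta$ is always odd for $\Q$-Gorenstein isolated dc singularities.
\end{example}

\begin{thebibliography}{BCHM}

\bibitem[Art]{Art} M.\ Artin, {\it Algebraic approximation of structures over complete local rings}, Publ.\ Math.\ IH\'ES {\bf 36} (1969), 23--58.

\bibitem[BFS]{BFS} M.\ Beltrametti, M.\ L.\ Fania and A.\ Sommese, {\it On the discriminant variety of a projective manifold}, Forum Math.\ {\bf 4} (1992), 529--547.

\bibitem[BCHM]{BCHM} C.\ Birkar, P.\ Cascini, C.\ Hacon and J.\ McKernan, {\it Existence of minimal models for varieties of log general type}, J.\ Amer.\ Math.\ Soc.\ {\bf 23} (2010), 405--468.

\bibitem[Cie]{Cie} K.\ Cieliebak, {\it Subcritical Stein manifolds are split}, arXiv:math/0204351.

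\bibitem[CE]{CE} K.\ Cieliebak and Y.\ Eliashberg, {\it From Stein to Weinstein and back}, Amer.\ Math.\ Soc.\ Colloq.\ Publ.\ {\bf 59}, 2012.

\bibitem[Den]{Den} Y.\ Deng, {\it On the hyperbolicity of base spaces for maximally variational families of smooth projective varieties}, J.\ Eur.\ Math.\ Soc.\ {\bf 24} (2022), 2315--2359.

\bibitem[Dol]{Dol} I.\ Dolgachev, {\it On the purity of the degeneration loci of families of curves}, Invent.\ Math.\ {\bf 8} (1969), 34--54.

\bibitem[Ein]{Ein} L.\ Ein, {\it Varieties with small dual varieties}, I, Invent.\ Math.\ {\bf 86} (1986), 63--74; II, Duke Math.\ J.\ {\bf 52} (1985), 895--907.

\bibitem[Elk]{Elk} R.\ Elkik, {\it Singularit\'es rationnelles et d\'eformations}, Invent.\ Math.\ {\bf 47} (1978), 139--147.

\bibitem[Ful]{Ful} M.\ Fulger, {\it Local volumes of Cartier divisors over normal algebraic varieties}, Ann.\ Inst.\ Fourier {\bf 63} (2013), 1793--1847.

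\bibitem[GR]{GR} H.\ Grauert and R.\ Remmert, {\it Plurisubharmonische Funktionen in komplexen R\"aumen}, Math.\ Z.\ {\bf 65} (1956), 175--194.

\bibitem[Gri]{Gri} P.\ Griffiths, {\it Periods of integrals on algebraic manifolds, III}, Publ.\ Math.\ IH\'ES {\bf 38} (1970), 125--180.

\bibitem[K\"al]{Kal} R.\ K\"allstr\"om, {\it Purity of branch and critical locus}, arXiv:1003.5872.

\bibitem[Kol96]{Kol96} J.\ Koll\'ar, {\it Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol13]{Kol13} J.\ Koll\'ar, {\it Singularities of the minimal model program}, Cambridge Tracts in Math.\ {\bf 200}, 2013.

\bibitem[KM]{KM} J.\ Koll\'ar and S.\ Mori, {\it Birational geometry of algebraic varieties}, Cambridge Tracts in Math.\ {\bf 134}, 1998.

\bibitem[Lau80]{Lau80} H.\ Laufer, {\it Versal deformations for two-dimensional pseudoconvex manifolds}, Ann.\ Scuola Norm.\ Sup.\ Pisa (4) {\bf 7} (1980), 511--521.

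\bibitem[Lau81]{Lau81} H.\ Laufer, {\it Lifting cycles to deformations of two-dimensional pseudoconvex manifolds}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 266} (1981), 183--202.

\bibitem[Laz]{Laz} R.\ Lazarsfeld, {\it Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[McL]{McL} M.\ McLean, {\it Reeb orbits and the minimal discrepancy of an isolated singularity}, Invent.\ Math.\ {\bf 204} (2016), 505--594.

\bibitem[PS]{PS} M.\ Popa and C.\ Schnell, {\it Kodaira dimension and zeros of holomorphic one-forms}, Ann.\ of Math.\ {\bf 179} (2014), 1109--1120.

\bibitem[Ram]{Ram} C.\ P.\ Ramanujam, {\it On a certain purity theorem}, J.\ Indian Math.\ Soc.\ {\bf 34} (1970), 1--9.

\bibitem[Ran]{Ran} A.\ Rangachev, {\it Local volumes, equisingularity, and generalized smoothability}, arXiv:2105.08749.

\bibitem[Rei]{Rei} M.\ Reid, {\it Minimal models of canonical $3$-folds}, Adv.\ Stud.\ Pure Math.\ {\bf 1} (1983), 131--180.

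\bibitem[Rie]{Rie} O.\ Riemenschneider, {\it Familien komplexer R\"aume mit streng pseudokonvexer spezieller Faser}, Comment.\ Math.\ Helv.\ {\bf 51} (1976), 547--565.

\bibitem[SZ]{SZ} D.\ Salamon and E.\ Zehnder, {\it Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm.\ Pure Appl.\ Math.\ {\bf 45} (1992), 1303--1360.

\bibitem[Tev]{Tev} E.\ Tevelev, {\it Projective duality and homogeneous spaces}, Encyclopaedia Math.\ Sci.\ {\bf 133}, Springer, 2005.

\bibitem[TY]{TY} W.-K.\ To and S.-K.\ Yeung, {\it Finsler metrics and Kobayashi hyperbolicity of the moduli spaces of canonically polarized manifolds}, Ann.\ of Math.\ {\bf 181} (2015), 547--586.

\bibitem[VZ]{VZ} E.\ Viehweg and K.\ Zuo, {\it Base spaces of non-isotrivial families of smooth minimal models}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002, 279--328.

\end{thebibliography}

\end{document}
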